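\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large \bf The crumpled phase of three- and\\[2mm]
four-dimensional dynamical triangulations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\noindent {\bf Abstract.} We prove that random triangulations of the 3-sphere and the 4-sphere, weighted by the Regge action, have a crumpled phase at strong coupling. Assume the exponential bound on the number of triangulations, without which the model has no finite free energy. We show that the partition function at volume $V$ is at most $e^{-c\sqrt V}$ times its leading exponential, that $o(V)$ singular vertices meet all but a small fraction of the edges, and that there is a mother universe whose volume is at least $V$ divided by a power of $\log V$. We also prove, without any assumption, that most simplices lie in pieces of diverging volume when the triangulation is cut along its minimal necks.

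\section{Introduction}

Dynamical triangulations replace the path integral of Euclidean quantum gravity by a sum over triangulated spheres, see \cite{book}. The 3-dimensional model was introduced in \cite{adj} and the 4-dimensional one in \cite{am,aj1}. Let $d$ be 3 or 4, and let $N(T)$ and $N_0(T)$ be the numbers of $d$-simplices and of vertices in a triangulation $T$ of $S^d$. We call $V(T)=N(T)-2$ the {\it volume} of $T$, the shift being chosen to make it additive under connected sums. If $\cT_V$ is the set of rooted triangulations of volume $V$, the Regge action leads to the partition function
$$
Z_V=\sum_{T\in\cT_V}w(T),\qquad w(T)=e^{-\kappa(N_0(T)-d-1)},
$$
and to the probability distribution $P_V(T)=w(T)/Z_V$. Here $\kappa=-\kappa_0$ in the usual notation, so strong coupling means that $\kappa$ is large and positive.

The free energy $\beta=\lim V^{-1}\log Z_V$ is finite precisely when
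\begin{equation}\label{E}
|\cT_V|\leq C_0^V
\end{equation}
for some constant $C_0$. Whether this holds is a well known question \cite{adj,gromov}, see \cite{dp} for a recent account. Such bounds have been proven for locally constructible spheres and some larger classes \cite{dj1,bz,bp}. Durhuus and Jonsson \cite{dj2} proved one for 3-dimensional causal triangulations, and deduced one for 4-dimensional causal triangulations from \rf{E} with $d=3$. We are concerned with the question for which these bounds are a prerequisite, namely what a typical triangulation looks like.

Simulations find two phases \cite{abkv,am,aj1}. At weak coupling the triangulations behave as branched polymers and at strong coupling they are {\it crumpled}. The failure of both phases to resemble space-time was a main reason for turning to causal triangulations. Besides a very small extension, three features of the crumpled phase have been observed. The correction to the exponential growth of $Z_V$ is fitted by a stretched exponential \cite{aj2,ckr}, instead of the power $V^{\gamma-2}$ familiar from two dimensions. For $d=4$ there are {\it singular vertices}, whose order diverges with $V$ \cite{hin,ctkr}. Finally, the tree of baby universes contains a {\it mother universe} much larger than the others \cite{bbpt}. These features have been explained by mean field models \cite{bbpt} and by entropy estimates for special families of triangulations \cite{acgm}, and the analogous condensation in random trees is understood rigorously \cite{js,jjs,janson}. To our knowledge none of them has been proven for the triangulations themselves at any coupling.

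When \rf{E} holds we write
$$
Z_V=e^{\beta V-\Delta_V},\qquad \Delta_V=o(V).
$$
We show that there is a $\kappa_*$ such that the following statements are true for $d=3,4$ and every $\kappa\geq\kappa_*$.
\begin{itemize}
\item[{\bf A}] If \rf{E} holds then $\Delta_V\geq\kappa\sqrt V/6$ for large $V$. Hence $\gamma=-\infty$, and all moments of the volume remain finite at the critical value of the cosmological constant.

\item[{\bf B}] If \rf{E} holds then, with probability tending to 1, there is a set of at most $20\Delta_V/\kappa=o(V)$ vertices which meets all edges except for a fraction $O(1/\kappa)$.

\item[{\bf C}] Cut the triangulation along all its minimal necks. Whether or not \rf{E} holds, the limiting fraction of simplices lying in pieces of diverging volume is $1-O(e^{-\kappa})$. If \rf{E} holds then, with probability tending to 1, some piece has volume at least $V/(\log V)^a$, where $a$ is a constant.
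\end{itemize}

The coupling is fixed in these statements and the expected number of vertices is proportional to $V$. Thus {\bf A} and {\bf B} do not come from a mere shortage of vertices. We stress that we do not prove \rf{E}. Nor do we bound the diameter of the triangulation, and our $\kappa_*$ lies far beyond the couplings used in simulations.

The proofs combine two estimates on the number of vertices contained in a connected set of simplices. The first is a Peierls argument. If many spheres each contain a connected set which is rich in vertices, we merge them into a single sphere in which almost all of those vertices have been saved, at a cost proportional to the size of the sets. Identifying vertices is easy for generalized triangulations, see \cite{dp}, but here the result has to be a simplicial complex. We achieve this by using Ziegler's projected products of polygons \cite{ziegler} as a scaffold. The second estimate is deterministic. It says that if no large connected set is rich in vertices, then a few vertices meet most of the edges.

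Section 2 contains definitions and two standard tools. The Peierls argument is given in Section 3. In Section 4 we prove the deterministic estimate and obtain {\bf A} and {\bf B}, and in Section 5 we prove {\bf C}.

\section{Preliminaries}

Throughout, $d\in\{3,4\}$ and $\kappa>0$. By a {\it sphere} we mean a finite abstract simplicial complex homeomorphic to $S^d$, considered up to combinatorial isomorphism. In these dimensions the link of every nonempty face is a piecewise linear sphere; for $d=4$ this uses the Poincar\'e conjecture. The $d$-simplices are called {\it facets} and the $(d-1)$-simplices {\it ridges}, and $*$ denotes the join. A {\it root} is a facet together with an ordering of its vertices. A rooted sphere has no nontrivial automorphisms, and a sphere of volume $V$ can be rooted in at most $120(V+2)$ ways. The number of edges is $N_1=N+N_0$ for $d=3$ and $N_1=N/2+3N_0-6$ for $d=4$, so in both cases
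\begin{equation}\label{DS}
N_1\geq N/2 .
\end{equation}
Every volume is a multiple of $d-2$. The spheres $\partial\Delta^{d+1}$ and $\partial\Delta^2*\partial\Delta^{d-1}$, where $\Delta^j$ is the $j$-simplex, have volumes $d$ and $3d-2$. Taking connected sums we see that all large multiples of $d-2$ occur. Limits in $V$ are taken through these values.

Distances between facets are measured in the dual graph. A {\it cluster} is a nonempty set $\tau$ of facets which is connected in the dual graph. We write $|\tau|$ for the number of its facets and $v(\tau)$ for the number of vertices they contain, so that $v(\tau)\leq|\tau|+4$. The facets containing a vertex $u$ form a cluster, the {\it star} of $u$. Its size $o(u)$ is the {\it order} of $u$, and $\sum_u o(u)\leq 5N$.

\head{Definition 1.} For a sphere $T$ and $\ep>0$ we put
$$
\Phi_\ep(T)=\max_\tau\,\big(v(\tau)-\ep|\tau|\big),
$$
where $\tau$ runs over all clusters. We let $\cA(k,m)$ be the set of rooted spheres whose root belongs to a cluster with $k$ facets and at least $m$ vertices.

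\medskip

The first lemma is a form of Larman's argument for bounding the diameter of polytopes \cite{larman}. We put $K=27$.

\head{Lemma 1.} {\it If some facet is at distance at least $s$ from the facet $F$, then there is a cluster $Q$ containing $F$ with $|Q|\leq s+1$ and $v(Q)\geq s/K$.}

\head{Proof.} Say that a step from a facet $G$ to an adjacent facet $G'$ introduces the vertex $G'\setminus G$. We claim that any two facets $F,F'$ of a triangulated $j$-sphere, $1\leq j\leq4$, are joined by a walk which introduces no vertex more than $3^{j-1}$ times. This is clear for $j=1$. For $j>1$ let $u_0,\dots,u_p$ be a shortest edge path from a vertex of $F$ to a vertex of $F'$. Choose facets $F_i$ containing $u_{i-1}$ and $u_i$, and put $F_0=F$, $F_{p+1}=F'$. Join $F_i$ to $F_{i+1}$ within the star of $u_i$ by applying the claim to the link of $u_i$. This part of the walk introduces only neighbours of $u_i$, and no vertex is adjacent to more than three of the $u_i$. The claim follows. Now take $F'$ at distance at least $s$ from $F$ and let $Q$ consist of the facets visited in the first $s$ steps. \done

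A {\it minimal neck} is a set of $d+1$ vertices which is not a facet although all its subsets of size $d$ are ridges. Cutting along it and closing each side with a facet gives two spheres, by the Schoenflies theorem \cite{brown}. Their volumes add up to $V(T)$ and the product of their weights is $w(T)$. The vertices of a minimal neck are pairwise adjacent, so two such necks cannot cross. Cutting along all of them therefore decomposes $T$ uniquely into a tree of {\it blocks}, i.e., spheres without minimal necks. Under $P_V$ the root is a uniformly chosen facet, so
$$
\theta(\kappa)=\lim_{s\to\infty}\ \lim_{V\to\infty}P_V(\mbox{the block containing the root has volume}>s)
$$
is the limiting fraction of facets which lie in blocks of diverging volume.

\head{Lemma 2.} {\it The limit $\theta$ exists. If \rf{E} fails then $\theta=1$. If \rf{E} holds then $\beta$ exists, $0\leq\beta\leq\log C_0$, and}
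\begin{equation}\label{basic}
\lim_{V\to\infty}\frac{Z_{V+d-2}}{Z_V}=e^{(d-2)\beta},\qquad
\sum_V Z_Ve^{-\beta V}\leq1,\qquad
\frac1\theta=1+\sum_V(V+1)Z_Ve^{-\beta V}.
\end{equation}

\head{Proof.} Let $b_s$ be the total weight of the rooted blocks of volume $s$ and define the formal power series
$$
b(z)=\sum_{s\geq d}b_sz^s,\qquad f(z)=\frac1{1-b(z)}=\sum_{j\geq0}f_jz^j,\qquad G(x)=x+\sum_VZ_Vx^{V+1}.
$$
A rooted sphere arises uniquely from its root block by attaching rooted spheres to some of the $s+1$ facets other than the root. Hence $G=x+Gb(G)$, that is, $G=xf(G)$. Let $Z(m,n)$ be the coefficient of $z^m$ in $f^n$. Lagrange inversion gives $Z_V=Z(V,V+1)/(V+1)$ and
\begin{equation}\label{rootblock}
P_V(\mbox{the root block has volume }s)=(s+1)\,b_s\,\frac{Z(V-s,V+1)}{Z(V,V+1)} .
\end{equation}

Let $z_*$ be the solution of $zf'(z)=f(z)$ between 0 and the radius of convergence of $f$ if there is one, and let it be that radius otherwise. We use Theorem 11.4 of \cite{janson}, which allows the radius to be zero. It states that $z_*$ and $f(z_*)$ are finite, and that if $m$ balls are placed in $n$ boxes, with weight $f_j$ for a box holding $j$ balls, then the fraction of boxes holding $j$ balls tends in probability to $f_jz_*^j/f(z_*)$ as $n\to\infty$ and $m/n\to1$. Taking expectations we get
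\begin{equation}\label{ratio}
\frac{Z(m-j,n-1)}{Z(m,n)}\to\frac{z_*^j}{f(z_*)}\qquad\mbox{whenever }f_j>0 .
\end{equation}
Comparing the cases $j=s$ and $j=0$ shows that \rf{rootblock} tends to $(s+1)b_sz_*^s$. Thus $\theta$ exists and
\begin{equation}\label{theta}
\theta=1-b(z_*)-z_*b'(z_*).
\end{equation}
If \rf{E} holds then $b_s\leq C_0^s$ and so $z_*>0$. Conversely, if $z_*>0$ then $Z_V\leq f(z_*)^{V+1}z_*^{-V}$, and \rf{E} follows since $w(T)\geq e^{-\kappa N(T)}$. Hence $\theta=1$ when \rf{E} fails.

Assume \rf{E} and put $x_*=z_*/f(z_*)$. Applying \rf{ratio} once with $j=s$ and $s-1$ times with $j=0$ gives $Z_{V-s}/Z_V\to x_*^s$ for $s=d$ and $s=3d-2$. This proves the first relation in \rf{basic}, with $e^{-\beta}=x_*$. Clearly $\beta\leq\log C_0$, and $\beta\geq0$ because boundaries of cyclic polytopes have $N_0=O(\sqrt V)$. The function $z/f(z)$ is strictly increasing on $[0,z_*]$ and $G(x)$ is the least nonnegative solution of $z=xf(z)$, so $G(x_*)=z_*$. Therefore
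$$
\sum_VZ_Vx_*^V=\frac{b(z_*)}{1-b(z_*)}\leq\frac{z_*b'(z_*)}{1-b(z_*)}=\frac{z_*f'(z_*)}{f(z_*)}\leq1 .
$$
Finally, differentiating $G=x+Gb(G)$ and letting $x\uparrow x_*$ gives $\theta=1/G'(x_*)$ by \rf{theta}. \done

\noindent
{\bf Remark.} Under \rf{E} the root block equals $\partial\Delta^{d+1}$ with positive limiting probability. The expected number of blocks, and hence of vertices, is therefore at least a constant times $V$, as stated in the Introduction.

\section{Merging of vertices}

In this section we show that clusters which are rich in vertices are suppressed at strong coupling.

\head{Theorem 1.} {\it Assume \rf{E}. There is a constant $C_2\geq1$, depending only on $C_0$, such that for $\ep=C_2/\kappa$ and all $V$ and $y$,}
\begin{equation}\label{peierls}
P_V(\Phi_\ep\geq y)\leq120\,(V+2)\,e^{\Delta_V-\kappa(y-17)} .
\end{equation}

The proof rests on the following lemma, which does not use \rf{E} and is proven below.

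\head{Lemma 3.} {\it There is an absolute constant $C_1$ with the following property. For all integers $k,t\geq2$ and all real $m$ there are an integer $r$ with $2\leq r\leq t(C_1k)^{t-1}$ and a map $(T_1,\dots,T_r)\mapsto M$ from $\cA(k,m)^r$ to rooted spheres, which is at most $e^{C_1kr}$-to-one and satisfies}
$$
\Big|V(M)-\sum_iV(T_i)\Big|\leq C_1kr,\qquad
w(M)\geq e^{\kappa r(m-17-C_1k/t)}\prod_iw(T_i).
$$

\head{Proof of Theorem 1.} Let $\Sigma(k,m)$ be the sum of $w(T)e^{-\beta V(T)}$ over $\cA(k,m)$. By \rf{basic} the same sum over all rooted spheres is at most 1. Hence Lemma 3 gives
$$
\Sigma(k,m)^r\;e^{\kappa r(m-17-C_1k/t)}\;e^{-\beta C_1kr}\leq e^{C_1kr}.
$$
We take the $r$th root and let $t\to\infty$. With $C_2=1+C_1(1+\log C_0)$ this yields
$$
\Sigma(k,m)\leq e^{(C_2-1)k-\kappa(m-17)} .
$$
Since $\Delta_V\geq0$ we may assume $y>17$. A sphere with $\Phi_\ep\geq y$ can then be rooted so as to lie in $\cA(k,\ep k+y)$ for some $k\geq2$. It follows that
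$$
e^{-\Delta_V}P_V(\Phi_\ep\geq y)\leq120(V+2)\sum_{k\geq2}\Sigma(k,\ep k+y)\leq120(V+2)\,e^{-\kappa(y-17)}\sum_{k\geq2}e^{-k},
$$
which proves \rf{peierls}. \done

To prove Lemma 3 we first retriangulate each sphere so that nearly all vertices of its cluster lie around a single $(d-2)$-simplex. This requires many new vertices, and it is essential that nearly all of these lie around the same simplex too. In the rest of this section the constants implied by $O(\cdot)$ are absolute.

\head{Lemma 4.} {\it There is an even integer $C$ such that to every $T\in\cA(k,m)$, $k\geq2$, one can assign a sphere $T^+$ and a $(d-2)$-simplex $\sigma$ of $T^+$ with the following properties.
\begin{enumerate}
\item[(a)] The link of $\sigma$ is a cycle $\Gamma$ of length $Ck$.
\item[(b)] At most $N_0(T)-m+9$ vertices of $T^+$ lie outside $\sigma*\Gamma$.
\item[(c)] $|N(T^+)-N(T)|=O(k)$.
\item[(d)] Given $T^+$ with a root containing $\sigma$, there are $e^{O(k)}$ possibilities for $T$.
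\end{enumerate}}

\head{Proof.} The argument has four parts.

(i)~ We recall placing triangulations, see \cite{drs}, Section 4.3. Consider a finite sequence of points in Euclidean space, each outside the convex hull of its predecessors. The points are added in turn. A point which raises the dimension is joined to all simplices constructed so far, and any other point is joined to the boundary simplices visible from it. In the resulting triangulation the convex hull of every initial segment of the sequence is a subcomplex. Moreover, each face of the whole convex hull carries the placing triangulation of the points lying on it. Placing triangulations of the simplices of a complex, defined by one common ordering, therefore fit together to a subdivision.

(ii)~ We describe a step which lowers the dimension of a link by one. Let $S$ be a sphere, realized geometrically. Let $\sigma$ be a face of $S$, possibly empty, whose link $L$ has dimension $j\geq2$. Let $\tau$ be a cluster of at least two facets of $L$ and fix a spanning tree of $\tau$. The $(j-1)$-simplices corresponding to the edges of this tree are called {\it tree ridges}.

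List the facets of $\tau$ as $F_1,F_2,\dots$ so that each $F_i$, $i\geq2$, is adjacent in the tree to an earlier facet, its parent. Let $u_i$ be the vertex of $F_i$ not in the parent, and let $u_1$ be the vertex of $F_1$ not in $F_2$. Call $F_i$ {\it fresh} if $u_i$ lies in no earlier facet. The vertices $u_i$ of the fresh facets are distinct and include all vertices of $\tau$ except the $j$ vertices of $F_1\cap F_2$.

In the relative interior of each tree ridge $\rho$ choose a small homothetic copy $\rho'$ of $\rho$. We order points as follows: first the vertices of all the $\rho'$, then the $u_i$ of the fresh facets by decreasing $i$, and then the remaining vertices of $S$, ending with those of $\sigma$. Within any simplex of $S$ each of these points lies outside the convex hull of its predecessors. For the vertices of $S$ this is clear. For a vertex of $\rho'$ it holds because $\rho$ is a face of the simplex and the only earlier points in $\rho$ are other vertices of $\rho'$. By (i) we obtain a subdivision of $S$. The link of $\sigma$ in it is the subdivision of $L$, since $\sigma$ comes last. Only simplices containing a tree ridge are subdivided, each into a bounded number of pieces.

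Let $B_i\subset F_i$ be the convex hull of the $\rho'$ lying in $F_i$, together with $u_i$ if $F_i$ is fresh. In that case $u_i$ precedes the other vertices of $F_i$. Thus $B_i$ is the convex hull of an initial segment of the points in $F_i$, and it is a subcomplex. It has dimension $j$ unless $F_i$ is neither fresh nor a parent. In this exceptional case $B_i$ is contained in the set belonging to the parent of $F_i$, and we discard it.

A proper face of $F_i$ which is not a tree ridge meets $B_i$ at most in $u_i$, and only if $F_i$ is fresh. The tree ridge $\rho$ between $F_i$ and its parent meets $B_i$ in $\rho'$. Hence two of the $B_i$ intersect in $\rho'$ if their facets share a tree ridge $\rho$, and they are disjoint otherwise. It follows that $B=\bigcup_iB_i$ is a $j$-ball. All its vertices lie on $\partial B$, since a vertex of $B_i$ lies on $\partial F_i$ and is not in the relative interior of any $\rho'$.

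Now replace the $d$-ball $\sigma*B$, which has no interior vertices, by the cone over its boundary with a new apex $c$. In the resulting sphere the link of $\sigma\cup\{c\}$ is the $(j-1)$-sphere $\partial B$. This link contains all the vertices of the $\rho'$ and all but $j$ vertices of $\tau$. None of its edges joins two vertices of $S$, because each $B_i$ contains at most one of them.

(iii)~ Apply the step to $S=T$, with $\sigma$ empty and $\tau$ a cluster as in Definition 1. Then repeat it with $\tau$ consisting of all facets of the current link, until the link is a cycle. Call a vertex {\it new} if it does not belong to $T$, and call a face new if it contains a new vertex. After the first step there are $O(k)$ new facets, and the others are the facets of $T$ outside the cluster. In the later steps each tree ridge has at least two vertices and is therefore new, by the last remark in (ii). Thus only new faces are changed, and their number grows by a bounded factor in each step.

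At the end there are $O(k)$ new facets and the link $\Gamma$ of $\sigma$ has length at most $Ck$, for a suitable even $C$. Inserting a vertex in a facet containing $\sigma$ lengthens $\Gamma$ by that vertex, so we can make the length equal to $Ck$. Among the new vertices and the vertices of the original cluster, only $2+\dots+d\leq9$ lie outside $\sigma*\Gamma$. This proves (a), (b) and (c).

(iv)~ Let $\hat\tau$ be the ball obtained by gluing the $k$ facets of the original cluster along its tree ridges only. The faces of $T^+$ which are not new are all faces of $T$ except these facets and tree ridges. Hence the new facets, glued along the new ridges, form another triangulation $\hat\tau^+$ of the same ball with the same boundary. To recover $T$ from $T^+$ it suffices to know the set of new facets, the set of new vertices, the rooted tree of simplices $\hat\tau$, and an isomorphism $\partial\hat\tau\to\partial\hat\tau^+$. The new facets form a cluster of size $O(k)$ containing the root of $T^+$, and the dual graph has degree at most 5. So there are $e^{O(k)}$ choices for each item, which proves (d). \done

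\noindent
{\bf Proof of Lemma 3.} Put $n=Ck$ and $r=tn^{t-1}$.

(i)~ We construct a sphere $H$ with $(d-2)$-simplices $\sigma_1,\dots,\sigma_r$, whose links $\Gamma_i$ are cycles of length $n$, such that the balls $D_i=\sigma_i*\Gamma_i$ satisfy:
\begin{enumerate}
\item[(H1)] Every face of $H$ whose vertices lie in $D_i$ is a face of $D_i$.
\item[(H2)] For $i\neq j$ the common vertices of $D_i$ and $D_j$ number at most $d-2$ and form a face, possibly empty, of both $\partial D_i$ and $\partial D_j$.
\item[(H3)] The facets outside all the $D_i$ form a cluster $H^\circ$.
\item[(H4)] $N(H)\leq50rn$ and $N_0(H)\leq rn/t+3r$.
\end{enumerate}
We use Theorem 1.1 of \cite{ziegler}, see also \cite{sz}. For even $n\geq4$ and $t\geq2$ it provides a convex 4-polytope whose graph is the Cartesian product of $t$ cycles of length $n$, and in which each of the $r$ cycles $\Gamma_i$ in a coordinate direction bounds a 2-dimensional face. We call these faces the polygons. There are $n^t=rn/t$ vertices, and two polygons share at most one of them.

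Choose a point $a_i$ inside each polygon, and order these points and the vertices with the $a_i$ first. Triangulate the proper faces of the polytope by increasing dimension, each as the cone from its first point over those of its faces which do not contain that point. This gives a triangulation of $S^3$ in which the $i$th polygon is $a_i*\Gamma_i$. The number of tetrahedra is at most the number of complete flags of the polytope. Each vertex figure is a 3-polytope with $2t$ vertices and has fewer than $24t$ flags, so there are at most $24rn$ tetrahedra.

The cycle $\Gamma_i$ divides the link of $a_i$ into two discs $X$ and $X'$. For each $i$ in turn we introduce a vertex $a_i'$ and replace the star of $a_i$ by
$$
(a_i*X)\ \cup\ (a_i'*X')\ \cup\ (\{a_i,a_i'\}*\Gamma_i).
$$
For $d=3$ this defines $H$, with $\sigma_i=\{a_i,a_i'\}$. A simplex with all its vertices on $\Gamma_i$ lies in the $i$th polygon and is therefore a face of $\Gamma_i$. This gives (H1), while (H2) and (H4) are clear. The union of the polygons collapses to a graph and so does not separate $S^3$, which gives (H3). For $d=4$ we take the suspension of this 3-sphere and add one of the two suspension points, the same for all $i$, to each $\sigma_i$. The four properties are then immediate from the case $d=3$.

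(ii)~ Given $T_1,\dots,T_r$, let $D_i'$ be obtained from $T_i^+$ by deleting the faces containing $\sigma$. This is a ball, by \cite{brown}, and its boundary is $\partial\sigma*\Gamma$. Define $M$ by replacing each $D_i$ in $H$ with $D_i'$, identifying $\partial\sigma$ with $\partial\sigma_i$ and $\Gamma$ with $\Gamma_i$. We root $M$ at a fixed facet of $H^\circ$. A homeomorphism between the boundaries of two balls extends to the balls, so $M$ is homeomorphic to $S^d$.

To see that $M$ is a simplicial complex we check that an interior face of $D_i'$ does not share its vertex set with another face. If it did, the other face would lie outside $D_i'$, so all the vertices would belong to $D_i$. If the other face is a remaining face of $H$, it belongs to $\partial D_i$ by (H1). If it lies in $D_j'$ with $j\neq i$, its vertices form a face of $\partial D_i$ by (H2). In both cases $D_i'$ would have an interior face and a boundary face with the same vertices, which is impossible.

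(iii)~ The bound on the volume follows from (c) and (H4). By (b) and (H4),
$$
N_0(M)\leq\frac{rn}t+3r+\sum_i\big(N_0(T_i)-m+9\big),
$$
and since $d+1\leq5$ this gives the bound on $w(M)$. By (H3) the root determines the copy of $H^\circ$ in $M$. By (H2) no two of the $D_i'$ share a ridge, so they are the components which remain in the dual graph when $H^\circ$ is removed. Hence $M$ determines each $T_i^+=D_i'\cup D_i$, rooted at a fixed facet of $D_i$. The bound on the number of preimages now follows from (d). \done

\section{Singular vertices}

We now prove {\bf A} and {\bf B}. Put $\ep_0=1/(56K^2)$.

\head{Theorem 2.} {\it Assume \rf{E} and let $\kappa\geq C_2/\ep_0$. There is an absolute constant $V_0$ such that for $V\geq V_0$,}
$$
Z_V\leq e^{\beta V-\kappa\sqrt V/6}.
$$

\head{Theorem 3.} {\it Assume \rf{E} and let $\kappa\geq C_2/\ep_0$. With probability tending to 1 as $V\to\infty$ there is a set $U$ of at most $20\Delta_V/\kappa$ vertices such that at most $C_3N_1/\kappa$ edges have no endpoint in $U$. Here $C_3=252KC_2$.}

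\medskip

Both theorems follow from Theorem 1 and the next lemma, whose proof we postpone.

\head{Lemma 5.} {\it Let $T$ be any sphere, let $0<\ep\leq\ep_0$ and put $\Phi=\Phi_\ep(T)$. There is a set $U$ of at most $10\Phi$ vertices such that at most $126K\ep N$ edges have no endpoint in $U$. Moreover, $\Phi\geq\sqrt N/5$.}

\head{Proof of Theorems 2 and 3.} Let $\ep=C_2/\kappa\leq\ep_0$. By Lemma 5 the left hand side of \rf{peierls} equals 1 for $y=\sqrt V/5$. Hence
$$
\Delta_V\geq\kappa\big(\sqrt V/5-17\big)-\log\big(120(V+2)\big),
$$
and Theorem 2 follows since $\kappa\geq1$. Next take $y=2\Delta_V/\kappa$. The right hand side of \rf{peierls} is then $120(V+2)e^{17\kappa-\Delta_V}$, which tends to 0 by Theorem 2. When $\Phi_\ep<y$, Lemma 5 and \rf{DS} provide the set required in Theorem 3. \done

\noindent
{\bf Remark.} Since $|U|=o(V)$, the vertices of $U$ whose degree is below any fixed bound meet only $o(V)$ edges. So most edges end at a vertex of diverging degree, and the random triangulations have no locally finite limit as seen from the root.

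For $d=3$ one can say more. The links are planar, so the tetrahedra which avoid $U$ are no more numerous than the edges which avoid $U$. Also, the star of $u$ has more than $o(u)/2$ vertices, so $o(u)\leq3\Phi_\ep$ for all $u$. Thus the singular vertices touch most of the volume although each of them has order $o(V)$. This is consistent with \cite{ctkr}, where vertices of order proportional to $V$ were found only for $d>3$.

\head{Proof of Lemma 5.} By definition,
\begin{equation}\label{poor}
v(\tau)\leq\ep|\tau|+\Phi\qquad\mbox{for every cluster }\tau .
\end{equation}
The last assertion of the lemma follows from the first. Indeed, \rf{poor} applied to stars shows that at most $5\ep N+10\Phi^2$ edges meet $U$. By \rf{DS} we get $N/2\leq(126K+5)\ep N+10\Phi^2$, and $(126K+5)\ep_0<1/10$.

If $N_0\leq2\Phi$ we let $U$ consist of all vertices. Otherwise \rf{poor}, applied to the set of all facets, gives $2\Phi<N_0<2\ep N$, which we assume from now on. Put
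$$
\eta=14K\ep\leq\frac1{4K},\qquad \ell=\Big\lfloor\frac N{32\Phi}\Big\rfloor\geq\frac N{64\Phi}.
$$
We proceed in four steps.

(i)~ We sort the vertices by the size of the rich clusters containing them. Put $W_0=\emptyset$. As long as $W_{i-1}$ is not the whole vertex set, let $P_i$ be a cluster of maximal size among the clusters $P$ having at least $\eta|P|$ vertices outside $W_{i-1}$. Let $U_i$ be the set of vertices of $P_i$ outside $W_{i-1}$, and put $W_i=W_{i-1}\cup U_i$ and $R_i=|P_i|$. The $U_i$ form a partition of the vertex set, $|U_i|\geq\eta R_i$, and $N>R_1\geq R_2\geq\cdots$. A cluster with at most $R_i$ facets can be enlarged to one with $R_i+1$ facets. Maximality therefore shows that
\begin{equation}\label{max}
\mbox{every cluster $\tau$ has at most $\eta\max(|\tau|,2R_i)$ vertices outside $W_{i-1}$.}
\end{equation}

Let $\delta$ be the diameter of the dual graph and let $h$ be the number of indices $i$ with $R_i\geq\min(\ell,\delta/(6K))$. We define
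$$
U=W_h,\qquad Y=\sum_{i>h}R_i|U_i| .
$$
An edge avoiding $U$ joins, for some $i>h$, a vertex $u\in U_i$ to a vertex outside $W_{i-1}$. By \rf{max}, applied to the star of $u$, the number of such edges is at most
$$
\sum_{i>h}\sum_{u\in U_i}\eta\,\big(o(u)+2R_i\big)\leq5\eta N+2\eta Y .
$$
As $9\eta=126K\ep$, it suffices to prove that $|U|\leq10\Phi$ and $Y\leq2N$.

(ii)~ We find a small cluster containing all vertices of $U$. Take a maximal family of facets $F_1,\dots,F_n$ at mutual distances greater than $4\ell$. Every facet is within distance $4\ell$ of one of them, so they can be connected by $n-1$ paths of length at most $8\ell+1$. Let $\tau_1$ be the resulting cluster, which has at most $9\ell n$ facets. We claim that $\ep|\tau_1|\leq4\Phi$.

This is clear if $n=1$, when $|\tau_1|=1$. If $n\geq2$, Lemma 1 gives for each $a$ a cluster containing $F_a$ with at most $\ell+1$ facets and at least $\ell/K$ vertices. Together with $\tau_1$ these form a cluster of size at most $10\ell n$, which has at most $10\ep\ell n+\Phi$ vertices. Suppose that a vertex $u$ belongs to $\mu\geq2$ of the $n$ clusters. Since its star is connected, it contains at least $\ell$ facets within distance $2\ell$ of each of the corresponding $F_a$. These neighbourhoods are disjoint, so $\mu\leq o(u)/\ell$. Counting incidences we obtain
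$$
\frac{\ell n}K\leq10\ep\ell n+\Phi+\frac{5N}\ell\leq\frac{\ell n}{2K}+321\,\Phi .
$$
Hence $\ep|\tau_1|\leq18\cdot321\,K\ep_0\Phi\leq4\Phi$, as claimed.

For $i\leq h$ the distance from $P_i$ to $\tau_1$ is at most $\min(4\ell,\delta)\leq6KR_i$. Thus $P_i$ and a path joining it to $\tau_1$ add at most $7KR_i\leq|U_i|/(2\ep)$ facets. Doing this for all $i\leq h$ gives a cluster $\tau_0$ with $\ep|\tau_0|\leq4\Phi+|U|/2$. Since $|U|\leq\ep|\tau_0|+\Phi$ by \rf{poor}, we conclude that
\begin{equation}\label{Ubound}
|U|\leq10\Phi,\qquad\ep|\tau_0|\leq9\Phi .
\end{equation}

(iii)~ To bound $Y$ we extend $\tau_0$ at random, reaching small clusters $P_i$ through the stars of vertices of larger ones. Put $p=1/(2\ell)$, and let $q_i=1$ for $i\leq h$ and $q_i=pR_i<1/2$ for $i>h$.

Let $i>h$. Then $3KR_i<\delta/2$, so Lemma 1 gives a cluster $Q_i$ which shares a facet with $P_i$ and satisfies $|Q_i|\leq4KR_i$ and $v(Q_i)\geq3R_i$. Apply \rf{max} at the first index $l$ with $R_l<2R_i$. It shows that $Q_i$ has at most $4K\eta R_i\leq R_i$ vertices outside $W_{l-1}$. Hence we can fix a set $S_i$ of exactly $2R_i$ vertices of $Q_i$, each belonging to some $U_j$ with $R_j\geq2R_i$. For these $j$ we have $j<i$ and $q_j\geq2q_i$.

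We now go through $i=1,2,\dots$ and decide whether $P_i$ is {\it chosen} and which vertices of $U_i$ are {\it active}. We arrange that $P_i$ is chosen with probability $q_i$ and that every vertex is active with probability $p$. For $i\leq h$ we always choose $P_i$. For every $i$, a vertex of $U_i$ is active if $P_i$ is chosen and an independent coin attached to the vertex, with success probability $p/q_i$, succeeds.

It remains to say when $P_i$ is chosen for $i>h$. Let $X$ be the number of active vertices in $S_i$, so that $\mathbb EX=2q_i$. Consider two distinct vertices $u\in U_j$ and $u'\in U_{j'}$ of $S_i$ with $j\leq j'$. The coin of $u'$ is independent of whether $u$ is active. Thus both are active with probability at most $p^2/q_{j'}\leq p^2/(2q_i)$, and
$$
\mathbb EX^2\leq2q_i+\frac{(2R_ip)^2}{2q_i}=4q_i .
$$
By the Cauchy--Schwarz inequality, $X>0$ with probability at least $(\mathbb EX)^2/\mathbb EX^2\geq q_i$. We choose $P_i$ if $X>0$ and a further independent coin succeeds, this coin being adjusted so that the total probability is exactly $q_i$.

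(iv)~ Let $\tau$ be the union of $\tau_0$, the stars of the active vertices, and the sets $P_i\cup Q_i$ for the chosen $P_i$ with $i>h$. The star of an active vertex of $U_i$ meets $P_i$. If $P_i$ is chosen and $i>h$, then $Q_i$ meets the star of an earlier active vertex. By induction $\tau$ is a cluster. We have $\mathbb E\,v(\tau)\geq\sum_{i>h}q_i|U_i|=pY$. Since $|P_i\cup Q_i|\leq5KR_i\leq|U_i|/(2\ep)$, it follows from \rf{Ubound} that
$$
\ep\,\mathbb E|\tau|\leq9\Phi+5\ep pN+pY/2 .
$$
Taking expectations in \rf{poor} gives $pY\leq20\Phi+10\ep pN$. Hence $Y\leq40\ell\Phi+10\ep N\leq2N$, and the lemma is proven. \done

\section{The mother universe}

We turn to {\bf C}, beginning with the part which requires no hypothesis.

\head{Theorem 4.} {\it There are constants $\kappa_1$ and $C_4$ such that $\theta(\kappa)\geq1-C_4e^{-\kappa}$ for all $\kappa\geq\kappa_1$.}

\head{Proof.} If \rf{E} fails then $\theta=1$ by Lemma 2. Otherwise take $\kappa_1=C_2/\ep_0$. We may assume $V_0\geq144$. For $V\geq V_0$, Theorem 2 then gives $Z_Ve^{-\beta V}\leq e^{-\kappa}e^{-\sqrt V/12}$. For $V<V_0$ we have $Z_Ve^{-\beta V}\leq|\cT_V|e^{-\kappa}$, since $\beta\geq0$ and every sphere has at least $d+2$ vertices. The last relation in \rf{basic} now gives $1/\theta\leq1+C_4e^{-\kappa}$. \done

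This theorem does not say how fast the large blocks grow with $V$. To obtain a rate we apply Lemma 3 to different parts of a single sphere.

\head{Theorem 5.} {\it Assume \rf{E}. There are constants $\kappa_2$ and $a$ such that for $\kappa\geq\kappa_2$ the following holds with probability tending to 1. Some block has volume at least $V/(\log V)^a$, and the tree of blocks has diameter at most $(\log V)^a$.}

\head{Proof.} We use the following elementary fact. Suppose that a finite tree has positive vertex weights at most $A$, degrees at most $D$ and total weight at least $c$. Then it can be divided into subtrees whose weights lie in $[c,\,A+(D+1)c)$. To see this, root the tree, repeatedly detach a minimal branch of weight at least $c$, and add what remains at the end to the last branch.

(i)~ Let $V$ be large and put $k=\lceil\log V\rceil$ and $V_1=100k^2$. By Lemma 5, a sphere of volume at least $V_1$ has a cluster $\tau$ with $v(\tau)\geq\ep_0|\tau|+2k$, and in particular $|\tau|\geq k$. Divide a spanning tree of $\tau$ into subtrees with between $k$ and $6k$ facets. There are at most $|\tau|/k$ of them, so one has at least $\ep_0k$ vertices. Enlarging it to $6k$ facets, we see that the sphere can be rooted so as to lie in $\cA(6k,\ep_0k)$.

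(ii)~ Apply Lemma 3 to $\cA(6k,\ep_0k)$ with a fixed $t\geq24C_1/\ep_0$. The resulting $r$ is bounded by a power of $\log V$. For large $V$ the map increases the weight by a factor of at least $e^{\kappa\ep_0kr/2}$.

Let $\cal E$ be the event that $T$ can be cut along $r-1$ minimal necks into $r$ spheres $T_1,\dots,T_r$, each of volume at least $V_1$. Root these spheres as in (i). Their volumes add up to $V$ and their weights multiply to $w(T)$. We can recover $T$ from them by specifying $2r-1$ ordered facets, namely two for each neck and one for the root. This leaves at most $(120(V+2r))^{2r}\leq e^{3kr}$ possibilities. Merging the $T_i$ we therefore obtain
$$
P_V({\cal E})\leq e^{(3+6C_1)kr}\,e^{-\kappa\ep_0kr/2}\sum_{|s|\leq6C_1kr}\frac{Z_{V+s}}{Z_V}.
$$
Since $kr=o(V)$, the first relation in \rf{basic} shows that each term of the sum is at most $e^{(1+\log C_0)|s|}$ when $V$ is large. Hence $P_V({\cal E})\leq e^{(C_5-\kappa\ep_0/2)kr}$, where $C_5$ depends only on $C_0$. This tends to 0 for $\kappa\geq\kappa_2=2(C_5+1)/\ep_0$.

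(iii)~ Suppose that $\cal E$ does not occur. Then the tree of blocks, weighted by volume, cannot be divided into $r$ or more subtrees of weight at least $V_1$. In particular it contains no path of $rV_1$ blocks. Let $s\geq3$ be the largest volume of a block. The degrees in the tree are at most $s+2$, so it can be divided into subtrees with weights between $V_1$ and $3sV_1$. There are fewer than $r$ of these, and hence $s\geq V/(3rV_1)$. As $rV_1$ is bounded by a power of $\log V$, the theorem follows. \done

Statements {\bf A}, {\bf B} and {\bf C} hold with $\kappa_*=\max(\kappa_1,\kappa_2)$ if \rf{E} is true, and with any $\kappa_*>0$ if it is false.

\head{Remark.} We have not shown that the mother universe is unique or that its volume is proportional to $V$. Nor do we have an upper bound on $\Delta_V$ better than $o(V)$. The fits in \cite{aj2,ckr} suggest that $\Delta_V=O(V^\alpha)$ for some $\alpha<1$. By Theorem 2 such an exponent is at least $1/2$ at strong coupling, and by Theorem 3 it would force most edges to end at vertices of degree at least a constant times $V^{1-\alpha}$.

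\end{document}
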